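\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\tf}{\tilde f}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Int}{int}

\title[Super-critical $L_p$-Minkowski problem]{The super-critical $L_p$-Minkowski problem:\\
measures, sharp conditions and uniform estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p<-n-1$, Guang, Li and Wang solved the $L_p$-Minkowski problem on $\Sn$ for densities
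lying between two positive constants. We prove existence for finite Borel measures under one
lower bound on the masses of convex sets. In particular, a solution exists if the density $f$
of the absolutely continuous part has $f^{\frac{n+1}{n+1+p}}\in L^1$, whatever the singular
part may be. We determine exactly which distribution functions of $f$ force solvability, and
we solve the problem beyond this threshold for even densities with several zeros. We also
prove a uniform estimate for all solutions when $f$ is positive and continuous, and show that
one discontinuity can destroy it.
\end{abstract}

\maketitle

\section{Introduction}

The $L_p$-Minkowski problem of Lutwak \cite{Lut} asks which measures on the sphere are
$p$-area measures of convex bodies. Write $\K_o$ for the class of convex bodies in $\R^{n+1}$,
$n\ge1$, having the origin as an interior point. Given a finite Borel measure $\mu$ on $\Sn$,
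one looks for $\Om\in\K_o$ whose support function $u$ and surface area measure $S_\Om$ satisfy
\begin{equation}\label{mp}
u^{1-p}\,dS_\Om=d\mu .
\end{equation}
When $\mu=f\sigma$, with $\sigma$ the spherical Lebesgue measure, this is the weak form of
\begin{equation}\label{ma}
\det(\nabla^2u+uI)=fu^{p-1}\quad\text{on }\Sn .
\end{equation}
In this paper a solution is always a body in $\K_o$, so that $u>0$.

For negative $p$, what is known depends on the position of $p$ relative to $-n-1$.

\begin{itemize}
\item For $-n-1<p<0$, Chou and Wang \cite{CW} treated densities between two positive constants.
Bianchi, B\"or\"oczky, Colesanti and Yang \cite{BBCY} extended this to non-zero
$0\le f\in L^{\frac{n+1}{n+1+p}}$. Both allow the origin to lie on the boundary.

\item For $p=-n-1$, an identity of Kazdan--Warner type \cite{CW} rules out solutions for some
smooth positive $f$.

\item For $p<-n-1$, Guang, Li and Wang \cite{GLW} obtained a $C^{3,\gamma}$ solution for every
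positive $f\in C^{1,1}$, and a weak solution whenever $1/c_0\le f\le c_0$. On the other hand,
there are densities with two antipodal zeros and no solution \cite{Du21,DLL}.
Finitely supported measures were studied by Zhu \cite{Zhu} and Shan \cite{Shan}. The latter
paper settles the case of antipodal supports, and reports existence for measures invariant
under an irreducible subgroup of $O(n+1)$. A uniform estimate for solutions with $f\equiv1$ is
given by Du \cite{Du25} and, for $p$ near $-n-1$, by Liu and Lu \cite{LL}.
\end{itemize}

Apart from discrete or symmetric data, we know of no super-critical existence theorem that
allows zeros, unbounded densities or singular measures. Our main result allows all three.
Throughout the paper $p<-n-1$, and
\[
N=n+1,\qquad q=-p,\qquad \beta=q-N>0,\qquad \alpha_*=\frac{n\beta}{N}.
\]
We put $|\mu|=\mu(\Sn)$ and $\bar\sigma=\sigma/|\sigma|$. A set $G\subset\Sn$ is called convex
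if it is the intersection of $\Sn$ with a closed convex cone, possibly $\R^N$.

\begin{theorem}\label{thm:main}
Let $\mu$ be a non-zero finite Borel measure on $\Sn$. Suppose that for some $t\in(0,1]$,
\begin{equation}\label{cond}
\mu(G)\ge (20N^2)^q\,t^{q/N}|\mu|\quad\text{for all convex $G$ with }\bar\sigma(G)\ge t .
\end{equation}
Then \eqref{mp} has a solution. If $\mu$ is even, there is an origin-symmetric solution.
\end{theorem}

\begin{corollary}\label{cor:main}
Equation \eqref{mp} is solvable for a finite measure $\mu$ in each of these cases.
\begin{itemize}
\item[(i)] $\mu\ge f\sigma$, where $f\ge0$ satisfies $\int_{\Sn}f^{\frac{n+1}{n+1+p}}d\sigma<\infty$
or, more generally,
\begin{equation}\label{dist}
\liminf_{\lambda\to0^+}\ \lambda^{\frac{n+1}{n+1+p}}\,\sigma(\{f<\lambda\})=0 .
\end{equation}
\item[(ii)] $\mu$ has full support and $p\le p_0$, where $p_0$ depends on $\mu$.
\item[(iii)] $\mu$ belongs to a certain set, depending on $p$, which is open and dense in the
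weak topology of finite measures.
\end{itemize}
\end{corollary}

By the regularity theory of Caffarelli \cite{Caf} and the Schauder estimates, part (i) contains
both existence results of \cite{GLW}. The integral in (i) is the same as in the sub-critical
theorem of \cite{BBCY}, but the exponent is now negative. Condition \eqref{dist} cannot be
weakened at all.

\begin{theorem}\label{thm:sharp}
For $0\le f\in L^1(\Sn)$, the following are equivalent.
\begin{itemize}
\item[(a)] $f$ satisfies \eqref{dist}.
\item[(b)] Equation \eqref{mp} is solvable for every finite measure $\mu$ such that
$\mu\ge g\sigma$ for some $g$ equimeasurable with $f$.
\end{itemize}
Moreover, for $f=(1-x_N^2)^{\alpha/2}$ with $\alpha\ge0$, equation \eqref{ma} is solvable if and
only if $\alpha<\alpha_*$.
\end{theorem}

Beyond this threshold, the number of zeros matters. We call $z$ a zero of order $\alpha>0$ of
$f$ if $f(x)/|Qx|^\alpha\to1$ as $x\to z$, for some matrix $Q$ with kernel $\R z$. For instance,
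a non-degenerate zero of a non-negative $C^2$ function has order $2$.

\begin{theorem}\label{thm:zeros}
Let $f\ge0$ be even and continuous, with finitely many zeros $\pm z_1,\dots,\pm z_m$, of orders
$\alpha_1,\dots,\alpha_m$ all different from $\alpha_*$. Unless exactly one $\alpha_i$ exceeds
$\alpha_*$, equation \eqref{ma} has an origin-symmetric solution.
\end{theorem}

The excluded case does contain unsolvable data, by Theorem \ref{thm:sharp}. We do not obtain a
necessary and sufficient condition for the solvability of an individual measure. Such a
condition cannot depend on size alone. Indeed, by Minkowski's theorem every even measure not
concentrated on a great subsphere becomes a $p$-area measure after multiplication by a suitable
positive continuous function.

The method of \cite{GLW} was designed to get around the absence of a uniform estimate. For
continuous positive $f$ we show that the estimate does hold.

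\begin{theorem}\label{thm:C0}
Let $1/c_0\le f\le c_0$. There are $\eps_0,C>0$, depending only on $n,p,c_0$, with the following
property. If $\delta\in(0,1]$ and $|f(x)-f(y)|\le\eps_0$ whenever $|x-y|\le\delta$, then every
solution of \eqref{ma} satisfies
\[
\max u\le \frac C\delta\min u,\qquad \frac\delta C\le u\le \frac C\delta .
\]
\end{theorem}

\begin{corollary}\label{cor:odd}
Let $0<\gamma<1$. For positive $f\in C^\gamma(\Sn)$, the solutions of \eqref{ma} form a non-empty
compact subset of $C^{2,\gamma}(\Sn)$. For an open and dense set of such $f$, their number is
finite and odd.
\end{corollary}

The ratio bound in Theorem \ref{thm:C0} has the right order, and continuity cannot be dropped.

\begin{proposition}\label{prop:ex}
There are $c_0,C>1$, depending only on $n,p$, such that the following hold.
\begin{itemize}
\item[(i)] For all small $\delta>0$ there is a smooth $f$ with $1/c_0\le f\le c_0$ and
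$|\nabla f|\le C/\delta$ for which some solution has $\max u/\min u\ge 1/(C\delta)$.
\item[(ii)] There is an $f$ with $1/c_0\le f\le c_0$, smooth except at one point, for which
\eqref{ma} has solutions $u_k$ with $\max u_k/\min u_k\to\infty$.
\end{itemize}
\end{proposition}

We now describe the proofs. From \cite{GLW} we take the plan of deforming ellipsoids so that a
functional increases, and of choosing the initial ellipsoid by topology. In place of the Gauss
curvature flow we use a curvature image operator, which is defined for measures. This operator
goes back to Petty, and its iteration and monotonicity were used for the sub-critical problem
by Ivaki \cite{Iva}. We minimise over translations, so that only centred ellipsoids occur and
Brouwer's degree replaces the homology computation of \cite{GLW}. The functional then need not
tend to infinity. It only has to be large on the boundary of one bounded set of ellipsoids, and
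this is why a single value of $t$ suffices in \eqref{cond}. Theorem \ref{thm:zeros} uses a
linking version of the same argument. The uniform estimate comes from comparing $f$ with a
density that is constant along the longest direction of the body.

Section \ref{sec:2} contains the proofs of Theorem \ref{thm:C0} and Corollary \ref{cor:odd}.
Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:3}, the two
optimality statements in Section \ref{sec:4}, and Theorem \ref{thm:zeros} in Section \ref{sec:5}.

\section{A priori estimates}\label{sec:2}

Let $B$ be the closed unit ball of $\R^N$, let $V$ denote volume, and put $\omega=V(B)$. We write
$y=(y',y_N)$. Support functions $u_K$ are extended to $\R^N$ with homogeneity one. We use the
following classical facts \cite{Sch}.

The mixed volume $V_1(L,K)=\frac1N\int u_K\,dS_L$ satisfies Minkowski's inequality
$V_1(L,K)^N\ge V(L)^nV(K)$, with equality only for homothetic bodies. The measure $S_K$ has
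centroid $0$, is not concentrated on a great subsphere, and is weakly continuous in $K$.
Conversely, a finite measure with the first two properties is the surface area measure of a
convex body. Up to translation this body is unique and depends continuously on the measure.

The left side of \eqref{mp} is homogeneous of degree $N+q$ in $\Om$. It is therefore enough to
solve \eqref{mp} up to a positive factor.

\subsection{Linear changes of variables}

For $f$ on $\Sn$, put $\tf(y)=|y|^\beta f(y/|y|)$. If $\Om\in\K_o$ has support function $u$ and
polar body $\Om^*=\{u\le1\}$, then
\begin{equation}\label{polar}
\int_{\Sn}u^{-q}f\,d\sigma=q\int_{\Om^*}\tf\,dy .
\end{equation}
For an $N\times N$ matrix $A$ and a measure $\mu$, set
\[
J(s)=\int_{\Sn}u(e^{sA}x)^{-q}\,d\mu(x).
\]
If $\mu=f\sigma$ with $f\in L^1$, then
\begin{equation}\label{J}
\begin{split}
J(s)&=q\,e^{-s\tr A}\int_{\Om^*}\tf(e^{-sA}y)\,dy,\\
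J'(0)&=-q\int_{\Sn}u^{-q-1}\langle Du,Ax\rangle f\,d\sigma .
\end{split}
\end{equation}
The first formula follows from \eqref{polar}. The second follows by dominated convergence, since
$u$ is Lipschitz and differentiable at $\sigma$-almost every point.

The next lemma is the identity of Chou and Wang \cite{CW} (see also \cite{DLL}), in a form that
needs no regularity.

\begin{lemma}\label{lem:KW}
If $\Om$ solves \eqref{mp} and $J$ is differentiable at $0$, then
\[
J'(0)=-\frac qN(\tr A)\,J(0).
\]
\end{lemma}

\begin{proof}
We have $dS_\Om=u^{-q-1}d\mu$ and $J(0)=NV(\Om)$. The function $u(e^{sA}\cdot)$ is the support
function of $e^{sA^T}\Om$, so Minkowski's inequality gives
$\int u(e^{sA}x)\,dS_\Om\ge e^{s\tr A/N}J(0)$. Since $u(e^{sA}x)-u(x)=O(s)$ uniformly, Taylor's
formula yields
\[
\begin{split}
J(s)&=J(0)-q\int\big(u(e^{sA}x)-u(x)\big)dS_\Om+O(s^2)\\
&\le \Big(1-\frac qNs\tr A\Big)J(0)+O(s^2).
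\end{split}
\]
This holds for both signs of $s$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:cov}
Let $T$ be symmetric and positive definite with $\det T=1$, and let $K\in\K_o$. If
$dS_L=u_K^{-q-1}f\,d\sigma$, then $dS_{TL}=u_{TK}^{-q-1}(\tf\circ T)\,d\sigma$.
\end{lemma}

\begin{proof}
For any convex body $M$ we have $V_1(TL,M)=V_1(L,T^{-1}M)$, that is,
\[
\int u_M\,dS_{TL}=\int u_M(T^{-1}x)\,u_K(x)^{-q-1}\tf(x)\,d\sigma .
\]
The last integrand is homogeneous of degree $-N$, so its integral is unchanged when $x$ is
replaced by $Tx$. Differences of support functions are dense in $C(\Sn)$, and the claim follows.
\end{proof}

\subsection{The uniform estimate}

Step 1 below runs parallel to an argument in \cite{LL}, where $f\equiv1$. Step 2 takes the place
of the isotropy condition used there.

\begin{proof}[Proof of Theorem \ref{thm:C0}]
Let $r=\min u$, $R=\max u$ and $M=\Om^*$, so that $rM\subset B$. Choose coordinates with
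$u(e_N)=R$. Then $Re_N\in\Om$, and hence $y_N\le1/R$ on $M$.

\emph{Step 1.} Take $y_0\in M$ with $|y_0|=1/r$. The set $\frac34y_0+\frac14M$ lies in $M$, and
$|y|\ge1/(2r)$ on it. Hence
\begin{equation}\label{mass}
\int_M\tf\,dy\ge c_0^{-1}4^{-N}(2r)^{-\beta}V(M).
\end{equation}
Also $\tf\le c_0r^{-\beta}$ on $M$. So the probability measure on $M$ proportional to $\tf\,dy$
has density at most $\kappa/V(M)$, where $\kappa=c_0^24^N2^\beta$. Its barycentre is $0$, because
\[
(q+1)\int_My\,\tf\,dy=\int_{\Sn}x\,u^{-q-1}f\,d\sigma=\int_{\Sn}x\,dS_\Om=0 .
\]
Let $[-b,a]$ be the range of $y_N$ on $M$. Joining a section $M\cap\{y_N=s\}$ to a highest and a
lowest point of $M$ shows that the section has $n$-volume at most $NV(M)/(a+b)$. Thus, under the
above probability measure, $a-y_N$ is a non-negative variable with mean $a$ and with density at
most $\kappa N/(a+b)$. This forces $a\ge(a+b)/(2\kappa N)$. As $a\le1/R$, we obtain
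\begin{equation}\label{slab}
|y_N|\le 2\kappa N/R\quad\text{on }M .
\end{equation}

\emph{Step 2.} Let $A=e_N\otimes e_N$ and $\xi=x_N\p_Nu/u$. Since $x/u(x)\in M$ and $|Du|\le R$,
\eqref{slab} gives $|\xi|\le2\kappa N$. Define $f_0$ by $\tf_0(y)=\tf(y',0)$. For the density
$f_0$, the first formula in \eqref{J} reads $J(s)=e^{-s}J(0)$. For the density $f$ we may use
Lemma \ref{lem:KW}. The second formula in \eqref{J} then gives
\[
q\int u^{-q}\xi f_0\,d\sigma=\int u^{-q}f_0\,d\sigma,\qquad
q\int u^{-q}\xi f\,d\sigma=\frac qN\int u^{-q}f\,d\sigma .
\]
Therefore
\[
\frac\beta N\int u^{-q}f\,d\sigma=\int u^{-q}(q\xi-1)(f-f_0)\,d\sigma ,
\]
and by \eqref{polar},
\[
\frac\beta N\int_M\tf\,dy\le(2q\kappa N+1)\int_M|\tf(y)-\tf(y',0)|\,dy .
\]
By \eqref{mass}, \eqref{slab} and homogeneity, there is a point $y\in rM\subset B$ with
\begin{equation}\label{jump}
|y_N|\le2\kappa N\,\frac rR,\qquad |\tf(y)-\tf(y',0)|\ge c_1 ,
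\end{equation}
where $c_1>0$ depends only on $n,p,c_0$.

\emph{Step 3.} Put $\eps_0=c_1/2$. By \eqref{jump}, $c_0|y|^\beta\ge c_1$. Hence there is
$c_2=c_2(n,p,c_0)>0$ with the following property: if $|y_N|\le c_2\delta$, then $y'\ne0$, the
directions of $y$ and $(y',0)$ are within distance $\delta$, and
$c_0(|y|^\beta-|y'|^\beta)<c_1/2$. These would give $|\tf(y)-\tf(y',0)|<c_1$. So
$|y_N|>c_2\delta$, and \eqref{jump} yields $R/r\le C/\delta$.

Finally, $rB\subset\Om\subset RB$ and $NV(\Om)=\int u^{-q}f\,d\sigma$ imply $r^{N+q}\le c_0$ and
$R^{N+q}\ge1/c_0$. The remaining bounds follow.
\end{proof}

The constants in this proof are locally uniform in $p\in(-\infty,-N)$.

\begin{proof}[Proof of Corollary \ref{cor:odd}]
By \cite{Caf}, a solution with positive $f\in C^\gamma$ belongs to
\[
\mathcal U=\{u\in C^{2,\gamma}(\Sn):\ u>0,\ \nabla^2u+uI>0\}.
\]
Its norm is bounded in terms of $n$, $p$, $\gamma$, $\min f$, $\|f\|_{C^\gamma}$, $\min u$ and
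$\max u$. Consider the smooth Fredholm map of index zero
\[
(p,u)\mapsto\big(p,\ u^{1-p}\det(\nabla^2u+uI)\big)
\]
from $(-\infty,-N)\times\mathcal U$ to the connected set
$(-\infty,-N)\times\{f\in C^\gamma:f>0\}$.

This map is proper. Indeed, if the images of $(p_j,u_j)$ converge, then by Theorem \ref{thm:C0}
the $u_j$ are bounded in $C^{2,\gamma}$ and bounded away from zero. A subsequence converges in
$C^2$ to some $u\in\mathcal U$. The Schauder estimate for the linear equation satisfied by
$u_j-u$ gives convergence in $C^{2,\gamma}$.

By the Sard--Smale theory for proper Fredholm maps \cite{Sm,Qu}, for each $p$ the regular values
$f$ form an open dense set. Each has finitely many preimages, and the parity of their number is
independent of $(p,f)$. For $f\equiv1$ and $p=-N-\eps$ with small $\eps>0$, the only solution is
$u\equiv1$. This is proved in \cite{An} for $n=1$ and in \cite[Theorem 1.1]{LL} for $n\ge2$; see
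also \cite{Raj}. The linearisation there is $\Delta+2N+\eps$, which is invertible. So the parity
is odd. A proper map is closed, so every positive $f\in C^\gamma$ is attained.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:3}

\subsection{The functional}

Let $\E$ be the set of symmetric positive definite $N\times N$ matrices of determinant one. We
identify $P\in\E$ with the ellipsoid $PB$. Let $\X$ be the space of convex bodies of volume
$\omega$ whose minimum ellipsoid is centred at the origin, with the Hausdorff metric. The
minimum ellipsoid of $K\in\X$ is a dilate of $\pi(K)B$ for a unique $\pi(K)\in\E$, and John's
theorem gives
\begin{equation}\label{john}
N^{-1}\pi(K)B\subset K\subset N\pi(K)B .
\end{equation}
The minimum ellipsoid depends continuously on the body. Hence $\pi:\X\to\E$ is continuous, and it
is proper by \eqref{john} and Blaschke's selection theorem. Define
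\[
F(K)=\inf_{z\in\Int K}\int_{\Sn}u_{K-z}^{-q}\,d\mu,\qquad
\Phi(P)=\int_{\Sn}|Px|^{-q}\,d\mu .
\]
For $z\in K$ we have $K-z\subset2N\pi(K)B$, and therefore
\begin{equation}\label{FPhi}
(2N)^{-q}\,\Phi(\pi(K))\le F(K)\le N^q\,\Phi(\pi(K)),\qquad K\in\X .
\end{equation}
We put $\Gamma=(2N^2)^q$.

\subsection{A deformation of convex bodies}

Until Proposition \ref{prop:wall} we work in one of two settings.
\begin{itemize}
\item[(A)] $\mu\ge\eps\sigma$ for some $\eps>0$.
\item[(B)] $\mu$ is even and not concentrated on a great subsphere, and $\X$ is replaced by its
subset of origin-symmetric bodies.
\end{itemize}
The integral defining $F(K)$ is strictly convex in $z$. In setting (B) it is least at $z(K)=0$.
In setting (A), suppose that $K_j\to K$ and $\Int K_j\ni z_j\to z\in\p K$. Then
$u_{K-z}(x)\le C|x-x_0|$ for an outer normal $x_0$ at $z$. As $q>n$, Fatou's lemma gives
$\int u_{K_j-z_j}^{-q}d\mu\to\infty$. So in both settings there is a unique minimiser
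$z(K)\in\Int K$, both $z(K)$ and $F(K)$ are continuous, and
\[
\int_{\Sn}x\,u_{K-z(K)}^{-q-1}\,d\mu=0 .
\]
By Minkowski's theorem there are unique $\Lambda K\in\X$ and $c(K)>0$ with
\begin{equation}\label{Lambda}
dS_{\Lambda K}=c(K)\,u_{K-z(K)}^{-q-1}\,d\mu ,
\end{equation}
and $\Lambda$ is continuous. Put $\theta(K)=V_1(\Lambda K,K)/\omega$. Then $\theta(K)\ge1$, with
equality only if $\Lambda K=K$. Integrating $u_{K-z(K)}$ against \eqref{Lambda} gives
\begin{equation}\label{c}
c(K)=N\omega\,\theta(K)/F(K).
\end{equation}
For $s\in[0,1]$, let $\Lambda_sK$ be the body in $\X$ homothetic to $(1-s)K+s\Lambda K$. It is
continuous in $(s,K)$, and $\Lambda_0K=K$.

\begin{lemma}\label{lem:mono}
With $\theta=\theta(K)$, we have
\[
F(\Lambda_sK)\ge\Big(\frac{\theta}{(1-s)\theta+s}\Big)^qF(K)\ge F(K).
\]
\end{lemma}

\begin{proof}
Let $L=\Lambda K$, $M=(1-s)K+sL$ and $v=u_{K-z(K)}$. By the Brunn--Minkowski inequality
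$V(M)\ge\omega$, so $F(\Lambda_sK)\ge F(M)$. By \eqref{Lambda} and \eqref{c},
\[
dm=\frac{v^{-q}d\mu}{F(K)}=\frac{v\,dS_L}{N\omega\theta}
\]
is a probability measure. For $z\in\Int M$, Jensen's inequality gives
\[
\frac1{F(K)}\int u_{M-z}^{-q}\,d\mu
\ge\Big(\int\frac{u_{M-z}}v\,dm\Big)^{-q}
=\Big(\frac{V_1(L,M)}{\omega\theta}\Big)^{-q}.
\]
Finally, $V_1(L,M)=\omega((1-s)\theta+s)$.
\end{proof}

\subsection{Choice of the initial ellipsoid}

\begin{lemma}\label{lem:select}
Let $D$ be a bounded open neighbourhood of $0$ in a finite-dimensional vector space $W$. Let
$\iota:\overline D\to\E$ and $\Theta:\E\to W$ be continuous, with $\Theta\circ\iota=\mathrm{id}$.
Suppose that
\[
b:=\sup_{\Theta^{-1}(0)}\Phi<\infty,\qquad \Phi\circ\iota>\Gamma b\quad\text{on }\p D .
\]
Fix $s_0\in(0,1]$. Then for every $k\ge1$ there is an ellipsoid $E_k\in\iota(D)$ such that
\begin{equation}\label{orbit}
c\le F(\Lambda_{s_0}^jE_k)\le N^qb\qquad(0\le j\le k),
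\end{equation}
with $c>0$ independent of $k$. Moreover, there are $j_k<k$ such that
$K_k=\Lambda_{s_0}^{j_k}E_k$ satisfies $\theta(K_k)\to1$.
\end{lemma}

\begin{proof}
Consider the homotopy
\[
\Psi_s(w)=\Theta\big(\pi(\Lambda_s^k(\iota(w)B))\big),\qquad w\in\overline D,\quad 0\le s\le s_0 ,
\]
which starts at the identity. If $\Psi_s(w)=0$, then Lemma \ref{lem:mono} and \eqref{FPhi} give
\[
(2N)^{-q}\Phi(\iota(w))\le F(\iota(w)B)\le F(\Lambda_s^k(\iota(w)B))\le N^qb ,
\]
so $w\notin\p D$. By the homotopy invariance of Brouwer's degree, $\Psi_{s_0}$ has a zero
$w_k\in D$. Then \eqref{orbit} holds for $E_k=\iota(w_k)B$, with
$c=(2N)^{-q}\min_{\overline D}\Phi\circ\iota$.

For some $j_k<k$ we have $F(\Lambda_{s_0}K_k)/F(K_k)\le(N^qb/c)^{1/k}$. The right side tends to
$1$, so $\theta(K_k)\to1$ by Lemma \ref{lem:mono}.
\end{proof}

We now drop the assumptions (A) and (B).

\begin{proposition}\label{prop:wall}
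Let $\mu$ be a non-zero finite measure. Suppose that $U\subset\E$ is open with compact closure,
that $I\in U$, and that
\begin{equation}\label{wall}
\Phi>\Gamma|\mu|\quad\text{on }\p U .
\end{equation}
Then there are $K\in\X$ with $\pi(K)\in\overline U$, a point $z\in K$ and $c>0$ such that
\[
u_{K-z}^{q+1}\,dS_K=c\,d\mu,\qquad \int u_{K-z}^{-q}\,d\mu\le N^q|\mu| .
\]
If $\mu\ge\eps\sigma$ for some $\eps>0$, then $z\in\Int K$. If $\mu$ is even, we may take $K=-K$
and $z=0$.
\end{proposition}

\begin{proof}
Assume first that $\mu\ge\eps\sigma$. The set $U'=\{P\in\overline U:\Phi(P)\le\Gamma|\mu|\}$ is a
compact subset of $U$. Since $\pi^{-1}(U')$ is compact, there is $s_0>0$ with
$\pi(\Lambda_{s_0}K)\in U$ whenever $\pi(K)\in U'$.

Apply Lemma \ref{lem:select} with $W$ the space of symmetric trace-free matrices, $\Theta=\log$,
$\iota=\exp$ and $D=\log U$. Here $b=\Phi(I)=|\mu|$. If $j\le k$ and
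$\pi(\Lambda_{s_0}^jE_k)\in U$, then \eqref{orbit} and \eqref{FPhi} place this point in $U'$, so
$\pi(\Lambda_{s_0}^{j+1}E_k)\in U$. By induction, $K_k\in\pi^{-1}(U')$. A subsequence therefore
converges to some $K$ with $\theta(K)=1$ and $F(K)\le N^q|\mu|$. Thus $\Lambda K=K$, and the
conclusion holds with $z=z(K)$ and $c=N\omega/F(K)$.

In general, \eqref{wall} holds for $\mu+\eps\sigma$ when $\eps$ is small. We obtain $K_\eps$,
$z_\eps$ and $c_\eps$. By \eqref{FPhi} and the compactness of $\overline U$, the numbers $c_\eps$
stay between two positive constants. Let $\eps\to0$ along a sequence for which $K_\eps$, $z_\eps$
and $c_\eps$ converge. The equation passes to the limit by weak continuity, and the inequality by
Fatou's lemma. If $\mu$ is even, we run the same proof in setting (B).
\end{proof}

\subsection{Existence of solutions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\rho=3t^{1/N}$. Taking $G=\Sn$ in \eqref{cond} shows that $\rho<1$. Let $U$ be the set of
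$P\in\E$ whose least eigenvalue exceeds $\rho$. It is open, has compact closure and contains $I$.

We claim that if $P\in\overline U$ and $L$ is a convex body with $0\in L\subset\lambda PB$ and
$\min_{\Sn}u_L\le\rho$, then
\begin{equation}\label{claim}
\int u_L^{-q}\,d\mu\ge\Big(\frac{20N^2}{3(2+\lambda)}\Big)^q|\mu| .
\end{equation}
Take $x_0\in\Sn$ with $u_L(x_0)\le\rho$, and let $E=x_0+\frac\rho2P^{-1}B$. On $E$ we have
$\frac12\le|y|\le\frac32$ and $u_L(y)\le\rho+\lambda\rho/2$. The radial projection $G$ of $E$ to
$\Sn$ is convex, and $u_L\le(2+\lambda)\rho$ on $G$. Comparing the volume of $E$ with that of the
sector of radius $\frac32$ over $G$, we get $(\rho/2)^N\le(3/2)^N\bar\sigma(G)$, that is,
$\bar\sigma(G)\ge t$. By \eqref{cond}, $\mu(G)\ge(20N^2\rho/3)^q|\mu|$, and \eqref{claim} follows.

For $P\in\p U$, apply \eqref{claim} with $L=PB$ and $\lambda=1$. This gives
$\Phi(P)\ge(20N^2/9)^q|\mu|>\Gamma|\mu|$. Hence Proposition \ref{prop:wall} provides $K$ and $z$.
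If $\min u_{K-z}\le\rho$, then \eqref{claim} with $L=K-z$, $P=\pi(K)$ and $\lambda=2N$ would give
$\int u_{K-z}^{-q}d\mu>N^q|\mu|$, which is false. So $K-z\in\K_o$, and a dilate of $K-z$ solves
\eqref{mp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We verify \eqref{cond} in each case.

(i) The exponent in \eqref{dist} is $-N/\beta$. Since
$\lambda^{-N/\beta}\sigma(\{f<\lambda\})\le\int_{\{f<\lambda\}}f^{-N/\beta}d\sigma$, the
integrability condition implies \eqref{dist}. Assume \eqref{dist} and let $0<\eta<\frac12$. Choose
$\lambda\in(0,1]$ with $\bar\sigma(\{f<\lambda\})\le\eta\lambda^{N/\beta}$, and put
$t=2\eta\lambda^{N/\beta}$. If $\bar\sigma(G)\ge t$, then
\[
\mu(G)\ge\tfrac12|\sigma|\lambda t=\tfrac12|\sigma|(2\eta)^{-\beta/N}t^{q/N}.
\]
This gives \eqref{cond} when $\eta$ is small.

(ii) Take $t=(40N^2)^{-N}$, so that \eqref{cond} reads $\mu(G)\ge2^{-q}|\mu|$. If $G$ is convex
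and $\bar\sigma(G)\ge t$, the sector of $B$ over $G$ is a convex body of volume at least
$t\omega$. Hence $G$ contains a cap whose radius depends only on $n$. For a measure of full
support, the masses of such caps have a positive lower bound. So \eqref{cond} holds for all large
$q$.

(iii) The measures $\mu_0$ with $\mu_0\ge\eps\sigma$ for some $\eps>0$ are dense. It suffices to
show that \eqref{cond} holds in a neighbourhood of each of them. Fix $t\in(0,1]$ with
$\eps|\sigma|t>(20N^2)^qt^{q/N}|\mu_0|$. Suppose that $\mu_j\to\mu_0$ weakly and that $G_j$ are
convex with $\bar\sigma(G_j)\ge t$. Along a subsequence, the sectors over $G_j$ converge to the
sector over a convex set $G$ with $\bar\sigma(G)\ge t$. Every compact subset of $\Int G$
eventually lies in $G_j$, so $\liminf\mu_j(G_j)\ge\mu_0(\Int G)\ge\eps|\sigma|t$. Since
$|\mu_j|\to|\mu_0|$, it follows that $\mu_j$ satisfies \eqref{cond} for all large $j$.
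\end{proof}

\section{Proofs of Theorem \ref{thm:sharp} and Proposition \ref{prop:ex}}\label{sec:4}

\subsection{Proof of Theorem \ref{thm:sharp}}

The following lemma is a variant of the non-existence examples of \cite{Du21,DLL} and rests on
the same identity. What is new in Theorem \ref{thm:sharp} is that existence holds all the way up
to these examples.

\begin{lemma}\label{lem:non}
Let $\psi:[0,1)\to[0,\infty)$ be non-decreasing, and suppose that
$f(x)=\psi(|x'|)\,|x'|^{\alpha_*}$ is integrable on $\Sn$. Then \eqref{ma} has no solution.
\end{lemma}

\begin{proof}
Suppose that $\Om$ is a solution, so that $f$ is not zero almost everywhere. Take
$A=\diag(-1,\dots,-1,n)$. Then $\tr A=0$ and $e^{-sA}y=(e^sy',e^{-ns}y_N)$. Almost everywhere,
\[
\tf(y)=\psi\Big(\frac{|y'|}{|y|}\Big)\cdot\big(|y'|^n|y_N|\big)^{\beta/N}\cdot
\Big(1+\frac{|y'|^2}{y_N^2}\Big)^{\beta/(2N)} .
\]
Replace $y$ by $e^{-sA}y$. As $s$ increases, the first factor does not decrease and the second is
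constant. The third increases, with logarithmic derivative $\beta|y'|^2/|y|^2$ at $s=0$. By
\eqref{J} and Fatou's lemma,
\[
J'(0)\ge q\beta\int_{\Om^*}\tf(y)\frac{|y'|^2}{|y|^2}\,dy>0 .
\]
This contradicts Lemma \ref{lem:KW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Condition \eqref{dist} depends only on the distribution function, so (a) implies (b) by
Corollary \ref{cor:main}(i).

If (a) fails, then $\sigma(\{f<\lambda\})\ge c\lambda^{N/\beta}$ for all small $\lambda$. Let $g$
be the rearrangement of $f$ that is a non-decreasing function of $|x'|$. Since
$\sigma(\{|x'|<r\})\le Cr^n$, we have $g\le C|x'|^{\alpha_*}$ near the poles. Hence, for large
$C'$, the integrable function $\hat f=C'(1+g)|x'|^{\alpha_*}$ satisfies $\hat f\ge g$. By Lemma
\ref{lem:non}, there is no solution for $\mu=\hat f\sigma$. So (b) fails.

Finally, let $f=|x'|^\alpha$. If $\alpha<\alpha_*$, then $f^{-N/\beta}$ is integrable and
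Corollary \ref{cor:main}(i) applies. If $\alpha\ge\alpha_*$, Lemma \ref{lem:non} applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ex}}

By the proof of Theorem \ref{thm:main}, the measure $\sigma$ satisfies \eqref{wall} for some $U$.
So does its restriction to $\{x_N>0\}$, because this halves both sides of \eqref{wall}. Since
$\p U$ is compact, \eqref{wall} persists under small $L^1$ perturbations of the density. It
therefore holds for a density
\[
g(x)=|x_N|^\beta(\eps+\varphi(x)),
\]
where $\eps>0$, and $\varphi\ge0$ is smooth with compact support in $\{x_N>0,\ x'\ne0\}$. Fix
$\eps$ and $\varphi$, and extend $\varphi$ with homogeneity zero.

Let $T_\delta=\diag(\delta,\dots,\delta,1)$ and $f_\delta=\eps+\varphi\circ T_\delta^{-1}$. These
functions are smooth, lie between fixed positive constants, and satisfy
$|\nabla f_\delta|\le C/\delta$. On $\Sn$,
\[
\tf_\delta(T_\delta x)=|T_\delta x|^\beta(\eps+\varphi(x))\to g(x)
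\quad\text{boundedly as }\delta\to0 .
\]
So for small $\delta$, Proposition \ref{prop:wall} applies to the density
$\tf_\delta\circ T_\delta$, which has a positive lower bound. It gives $K_\delta$ with
$\pi(K_\delta)\in\overline U$, and $z_\delta\in\Int K_\delta$. By Lemma \ref{lem:cov} and scaling,
a dilate of $T_\delta^{-1}(K_\delta-z_\delta)$ solves \eqref{ma} with density $f_\delta$. By
\eqref{john}, the ratio of its largest to its smallest width is at least $1/(C\delta)$. Hence so
is $\max u/\min u$. This proves (i).

For (ii), let $\delta_k=2^{-k^2}$ and
\[
f=\eps+\sum_{k\ge k_0}\varphi\circ T_{\delta_k}^{-1}.
\]
If $k_0$ is large, the terms have disjoint supports, which accumulate only at $e_N$. So $f$ lies
between the same constants and is smooth away from $e_N$. Again $\tf\circ T_{\delta_k}\to g$
boundedly almost everywhere on $\Sn$. The argument for (i) now gives, for all large $k$, a
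solution $u_k$ with density $f$ and $\max u_k/\min u_k\ge1/(C\delta_k)$. \qed

\section{Proof of Theorem \ref{thm:zeros}}\label{sec:5}

If every $\alpha_i<\alpha_*$, then $f^{-N/\beta}$ is integrable. So \eqref{cond} holds, and
Theorem \ref{thm:main} applies. We may thus assume $\alpha_1,\alpha_2>\alpha_*$. Let $Q_i$ be the
matrix associated with $z_i$. We work in setting (B) with $\mu=f\sigma$. The function $\tf$ is
continuous on $\R^N$ and vanishes only on the lines $\R z_i$.

\subsection{Approximate solutions}

Let $\Sigma$ be the convex set of positive definite symmetric matrices of trace one. The map
$\chi(P)=P^{-1}/\tr P^{-1}$ is a homeomorphism from $\E$ onto $\Sigma$. By \eqref{polar},
\[
\Phi(P)=q\int_{P^{-1}B}\tf\,dy=q\,(\tr P^{-1})^\beta\int_B\tf(\chi(P)y)\,dy .
\]
If $\chi(P)\to Y\in\p\Sigma$, then $\tr P^{-1}\to\infty$. Also $\int_B\tf(Yy)\,dy>0$ unless the
range of $Y$ is one of the lines $\R z_i$. Hence
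\begin{equation}\label{blow}
\Phi(P)\to\infty\quad\text{if }\ \chi(P)\to Y\in\p\Sigma\setminus\{z_i\otimes z_i:1\le i\le m\}.
\end{equation}

On the other hand, $\Phi\circ\chi^{-1}$ is bounded on the segments from $I/N$ to
$z_i\otimes z_i$ for $i=1,2$. Indeed, along such a segment $P^{-1}$ has an eigenvalue $H\ge1$ on
$\R z_i$ and the eigenvalue $H^{-1/n}$ on $z_i^\perp$. Since $f\le C|Q_ix|^{\alpha_*}$ on $\Sn$,
on $P^{-1}B$ we have
\[
\tf(y)\le C|y|^{\beta-\alpha_*}|Q_iy|^{\alpha_*}\le CH^{\beta-\alpha_*-\alpha_*/n}=C .
\]

Let $\ell(Y)=\langle Yz_1,z_1\rangle-\langle Yz_2,z_2\rangle$ and
$d=1-\langle z_1,z_2\rangle^2>0$. Define
\[
\zeta(s)=\frac IN+\frac{|s|}d\Big(z_i\otimes z_i-\frac IN\Big),\qquad
i=1\text{ for }s\ge0,\quad i=2\text{ for }s\le0 .
\]
Then $\ell(\zeta(s))=s$, and $\zeta$ meets $\Sigma$ exactly in the two segments above. Fix
$s_1\in(0,d)$ different from all the numbers $\ell(z_i\otimes z_i)$. Put
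\[
\begin{gathered}
W=\{Y=Y^T:\ \tr Y=\ell(Y)=0\},\\
\Theta(P)=\chi(P)-\zeta\big(\ell(\chi(P))\big),\qquad
\iota(w)=\chi^{-1}(\zeta(s_1)+w).
\end{gathered}
\]
The map $\iota$ is defined on a bounded open convex neighbourhood $D_0$ of $0$ in $W$, and
$\Theta\circ\iota=\mathrm{id}$. We have just seen that $\Phi$ is bounded on $\Theta^{-1}(0)$. By
\eqref{blow} and the choice of $s_1$, $\Phi\circ\iota\to\infty$ at $\p D_0$. So Lemma
\ref{lem:select} applies with $D=(1-\eta)D_0$ for small $\eta>0$. It gives origin-symmetric
bodies $K_k\in\X$ with
\begin{equation}\label{PS}
c\le F(K_k)\le C,\qquad\theta(K_k)\to1 .
\end{equation}
If $P_k=\pi(K_k)$ has a convergent subsequence in $\E$, then a limit $K$ of the $K_k$ has
$\theta(K)=1$, and a dilate of $K$ is the desired solution. We assume that there is no such
subsequence and derive a contradiction.

\subsection{The limit equation}

We pass to subsequences freely. Put $T_k=P_k^{-1}$ and $\tau_k=\tr T_k$. By \eqref{FPhi} and
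\eqref{PS}, $\Phi(P_k)$ is bounded. So \eqref{blow} gives $T_k/\tau_k\to z_i\otimes z_i$ for some
$i$, and $\tau_k\to\infty$. Choose coordinates with $z_i=e_N$, and write $\alpha=\alpha_i$,
$Q=Q_i$.

Let $K_k'=T_kK_k$ and $L_k'=T_k\Lambda K_k$. By \eqref{john}, $N^{-1}B\subset K_k'\subset NB$.
Since $V_1(L_k',K_k')=\omega\theta(K_k)\to\omega$, the symmetric bodies $L_k'$ have bounded surface
area. They have volume $\omega$, so their inradii are bounded below and their diameters above.
Thus both sequences converge, and the limits coincide by the equality case of Minkowski's
inequality.

Let $f_k$ be the restriction of $\tf\circ T_k$ to $\Sn$. Lemma \ref{lem:cov} gives
\[
u_{K_k'}^{q+1}\,dS_{L_k'}=c(K_k)f_k\,d\sigma ,
\]
and $c(K_k)$ stays between two positive constants by \eqref{c} and \eqref{PS}. Hence $f_k\sigma$
converges weakly to a measure $\nu$ for which \eqref{mp} has a solution $\Om$. From now on $J$ is
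formed with $\Om$ and $\nu$. By Lemma \ref{lem:KW}, it suffices to find $A$ with
\begin{equation}\label{goal}
\tr A=1,\qquad J(s)=e^{-as}J(0)\quad\text{for some }a\ne q/N .
\end{equation}

\subsection{The case $\alpha<\beta$}

Put $R_k=\tau_k^{\beta/\alpha-1}QT_k$, which is a singular matrix. Since
$\tf(y)\le C|y|^{\beta-\alpha}|Qy|^\alpha$, we have $f_k(x)\le C|R_kx|^\alpha$. Moreover,
\[
f_k(x)=(1+o(1))\,|x_N|^{\beta-\alpha}|R_kx|^\alpha
\]
locally uniformly on $\{x_N\ne0\}$. As $\int f_k\,d\sigma$ is bounded, so is $R_k$. Let
$R_k\to R$. By dominated convergence, $\nu=g\sigma$ with
$\tilde g(y)=|y_N|^{\beta-\alpha}|Ry|^\alpha$. Take $0\ne v\in\ker R$.

If $v_N=0$, let $A=v\otimes v/|v|^2$. Then $\tilde g(e^{-sA}y)=\tilde g(y)$, and \eqref{J} gives
\eqref{goal} with $a=1$.

If $v_N\ne0$, let $Ay=(y_N/v_N)v$. Then $\tilde g(e^{-sA}y)=e^{-(\beta-\alpha)s}\tilde g(y)$. So
\eqref{goal} holds with $a=1+\beta-\alpha$, which differs from $q/N$ because $\alpha\ne\alpha_*$.

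\subsection{The case $\alpha\ge\beta$}

Fix a small open double cone around $\R e_N$ whose closure contains no other line $\R z_j$, and
let $\mathcal C$ be its complement. For every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{osc}
|\tf(y+w)-\tf(y)|\le\eta\tf(y)+\eta|y|^\beta\mathbf 1_{\mathcal C}(y)+C_\eta|w|^\beta
\qquad\text{for all }y,w .
\end{equation}
By homogeneity it is enough to check this for $|y|=1$, and then only small $w$ matter. For
$y\in\mathcal C$ it follows from uniform continuity. Near the remaining unit vectors,
$\tf(y)=\phi(y)|Qy|^\alpha$ with $\phi$ positive and continuous. There \eqref{osc} follows from
\[
\big||Q(y+w)|^\alpha-|Qy|^\alpha\big|\le\eta|Qy|^\alpha+C_\eta|w|^\alpha
\]
and $|w|^\alpha\le|w|^\beta$.

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $T_k$. Then $\lambda_N\to0$, and the top
eigenspace tends to $\R e_N$. So for large $k$ the set $T_kB\cap\mathcal C$ lies in
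$C\lambda_2B$ and has volume at most $C\lambda_2/\lambda_1$. Let $\lambda_2T_k'$ be the matrix
obtained from $T_k$ by replacing $\lambda_1$ with $\lambda_2$. Then $\lambda_2T_k'B\subset T_kB$.
The $T_k'$ lie in a compact set of matrices of rank at least two, so
$\int_B\tf(T_k'y)\,dy\ge c>0$. Therefore
\begin{equation}\label{cone}
\int_{T_kB\cap\mathcal C}|y|^\beta\,dy\le C\frac{\lambda_2^{\beta+1}}{\lambda_1}
\le C\int_{\lambda_2T_k'B}\tf\,dy\le C\,\Phi(P_k)\le C .
\end{equation}

Let $v_k\to v$ be unit eigenvectors of $T_k$ for $\lambda_N$, and put $A_k=v_k\otimes v_k$ and
$A=v\otimes v$. For fixed $s$, we have $|T_ke^{-sA_k}y-T_ky|\le C\lambda_N\to0$ uniformly for
$y\in\Om^*$. By \eqref{osc}, \eqref{cone}, the bound on $\Phi(P_k)$ and homogeneity,
\[
\int_{\Om^*}\big|\tf(T_ke^{-sA_k}y)-\tf(T_ky)\big|\,dy\to0 .
\]
Using \eqref{J} for $f_k$ and $A_k$, and the weak convergence $f_k\sigma\to\nu$, we conclude that
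\[
J(s)=\lim_{k\to\infty}q\,e^{-s}\int_{\Om^*}\tf(T_ke^{-sA_k}y)\,dy=e^{-s}J(0).
\]
This is \eqref{goal} with $a=1$. Theorem \ref{thm:zeros} is proved. \qed

\end{document}
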